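\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:char} (short form)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{table}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathbb I}
\newcommand{\id}[1]{\mathfrak{#1}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\begin{document}

\title{$\Q$-curves and Hecke characters without fundamental units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The approach of Pacetti and Villagra Torcomian to the equation
$x^4-dy^2=z^p$ rests on the existence of a Hecke character of
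$\Q(\sqrt d)$ with prescribed square, conjugate and conductor. We give a
short proof of this theorem, the same for real and imaginary fields, whose
only reciprocity law is the product formula for the Hilbert symbol over
$\Q$. We then deduce the level and Nebentypus of the newform attached to a
solution for every square-free $d>1$. Some exponents at the prime $2$ in
the original statements are corrected.
\end{abstract}

\maketitle

\section*{Introduction}

Among the generalized Fermat equations, the family
\begin{equation}\label{eq:main}
  x^4-dy^2=z^p
\end{equation}
has a Frey curve $E$ defined over the quadratic field $K=\Q(\sqrt d)$, and
can nevertheless be studied with classical modular forms. The reason is that
$E$ is a $\Q$-curve, so the twist of its Galois representation by a suitable
character $\chi$ extends to $\Gal(\overline\Q/\Q)$. Ellenberg \cite{Ell}
exploited this for $d=-1$, and Dieulefait and Jim\'enez Urroz \cite{DJ} for
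$d=-2,-3$. The general theory is due to Ribet \cite{Rib} and Quer
\cite{Que}. It depends on Tate's theorem on lifting projective
representations (see \cite[\S6]{SeW}), and it leaves the conductor of $\chi$
to be determined.

Pacetti and Villagra Torcomian constructed $\chi$ with an explicit
conductor, in \cite{PV1} for imaginary fields and for real fields with a
unit of norm $-1$, and in \cite[Theorem 2.1]{PV2} for the remaining real
fields. The latter theorem is the central result of \cite{PV2}, and it is
the one we reprove. (Numbered references are to the arXiv versions.) Their
proof defines $\chi$ on generators of the local unit groups and checks that
the definition is compatible with the fundamental unit. This takes genus
theory, a case analysis and three tables verified by computer. The character
is then extended across the class group as in \cite{PV1}. Related
characters were constructed by Li and Rudnick \cite{LR} for certain
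quadratic fields of odd class number.

We begin with a different subgroup of the id\`ele group $\II_K$. On
$\II_\Q\cdot\II_K^2$ the character is given by one formula,
\[
  \chi(tx^2)=\varepsilon(t\Nm x)\,\delta_{-2d}(t),
\]
where $\varepsilon$ is the intended Nebentypus and $\delta_m$ is the
character of $\Q(\sqrt m)$. The identities required of $\chi$ only involve
its values on this subgroup, so every extension satisfies them.
Compatibility with $K^\times$ comes down to the fact that a positive
rational number with even valuations is a square. In this way we obtain:
\begin{itemize}
\item the character and its exact conductor, with no information on the
  units or the class group of $K$ and no machine computation;
\item the Nebentypus of the extended representation, with no division
  polynomials, including the case $d=2$ left open in \cite[Remark 2]{PV2};
\item the level of the extended representation, including its power of $2$.
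\end{itemize}
No result of \cite{PV1} or \cite{PV2} is used. Our statements differ from
theirs in the exponent at $2$ of the conductor when $d\equiv2,3\pmod 8$, and
of the level when $d\equiv3\pmod 8$. Remarks~\ref{rem:cond}
and~\ref{rem:level} show that these changes are forced. The Diophantine
applications in \cite[\S5]{PV2} also need computations of newforms and large
image results, which we do not redo.

Section~\ref{sec:frey} recalls the Frey curve. Section~\ref{sec:char}, which
can be read on its own, contains the whole proof of the main theorem.
Section~\ref{sec:level} applies it to the level and Nebentypus, and
Section~\ref{sec:examples} lists the outcome for the values of $d$ treated
in \cite{PV2}. The main theorem reads as follows.

\begin{thmA}
Every quadratic field $K=\Q(\sqrt d)$ has a finite order Hecke character
$\chi$ whose square is $\varepsilon\circ\Nm$ and whose conjugate is
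$\chi\cdot(\delta_{-2}\circ\Nm)$. Its conductor is an explicit power of a
prime over $2$, times the product of the primes of $K$ over the odd primes
$q\mid d$ with $q\not\equiv3\pmod 8$.
\end{thmA}

\section{Brief review of the Frey curve}\label{sec:frey}

Throughout, $d\ne1$ is a square-free integer and $K=\Q(\sqrt d)$. A bar
denotes the conjugation of $K$, and $\Gal_K\subset\Gal_\Q$ are the absolute
Galois groups. A solution $(a,b,c)$ of \eqref{eq:main} is \emph{primitive}
if $a$, $db$, $c$ are pairwise coprime. Put $\gamma=a^2+b\sqrt d$, so that
$\gamma\bar\gamma=c^p$. The curve attached to the solution in \cite{DJ} is
\[
  E:\ y^2=x^3+4ax^2+2\gamma x,\qquad
  \Delta=2^9\gamma^2\bar\gamma,\qquad
  j=\frac{2^6(\gamma+4\bar\gamma)^3}{\gamma^2\bar\gamma}.
\]
No odd prime of $K$ divides both $\gamma$ and $\bar\gamma$. So at an odd
prime the reduction is multiplicative if the prime divides $c$, and good
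otherwise. With $s=\sqrt{-2}$, the map
\begin{equation}\label{eq:phi}
  \phi(x,y)=\left(\frac{y^2}{s^2x^2},\ \frac{y(x^2-2\gamma)}{s^3x^2}\right)
\end{equation}
is a $2$-isogeny from $E$ to its conjugate $\overline E$, and
$\phi^*(dx/y)=s\,dx/y$. An element $g\in\Gal_K$ sends $\phi$ to
$\delta_{-2}(g)\phi$.

Let $\rho$ be the representation of $\Gal_K$ on the $\ell$-adic Tate module
of $E$, with scalars extended to $\overline\Q_\ell$. Changing the sign of
$a$ twists $\rho$ by $\delta_{-1}$. Changing the sign of $b$ replaces $E$ by
$\overline E$, and therefore twists $\rho$ by $\delta_{-2}$. To make
$\rho\otimes\chi$ invariant under conjugation, we thus want a character
$\chi$ whose conjugate is $\chi\delta_{-2}$.

\section{Construction of the character}\label{sec:char}

Let $(\ ,\ )_v$ be the Hilbert symbol of $\Q_v$. We use the following facts
from \cite[Chapter III]{SeC}, in which $u$ is a unit.
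\begin{itemize}
\item $(n,m)_v=1$ if $n$ is a norm from $\Q_v[X]/(X^2-m)$. In particular
  $(-m,m)_v=1$.
\item $(u,m)_q=\left(\frac uq\right)^{v_q(m)}$ for odd $q$, and
  $(5,m)_2=(-1)^{v_2(m)}$.
\item $(u,2)_2=1$ exactly when $u\equiv\pm1\pmod 8$, and $(u,-2)_2=1$
  exactly when $u\equiv1,3\pmod 8$.
\item For $m\in\Q^\times$, the character $\delta_m(t)=\prod_v(t_v,m)_v$ of
  the id\`ele group $\II_\Q$ is trivial on $\Q^\times$.
\end{itemize}

For $i=1,3,5,7$, let $Q_i$ be the set of primes $q\mid d$ with
$q\equiv i\pmod 8$. As in \cite{PV2}, let $\varepsilon$ be a Hecke character
of $\Q$, trivial at infinity, whose restriction to $\Z_q^\times$ has order
$2$ for $q\in Q_3$, has order $4$ for $q\in Q_5$, is trivial for the other
odd $q$, and is $\delta_{-1}^{\#Q_3+\#Q_5}$ for $q=2$. Then
\begin{equation}\label{eq:sign}
  \varepsilon_v(-1)=(2,d)_v\qquad\text{for every place }v.
\end{equation}
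Indeed, for $v\ne2$ both sides equal $-1$ exactly when $v\in Q_3\cup Q_5$,
and each side has product $1$ over all places. (This is Quer's condition for
a splitting character \cite{Que}.) Note that $\varepsilon_2$ is trivial on
$1+4\Z_2$, and is unramified exactly when $(2,d)_2=1$.

\begin{thm}\label{thm:char}
There is a finite order Hecke character $\chi$ of $K$ such that:
\begin{enumerate}
\item $\chi(x)^2=\varepsilon(\Nm x)$ for all $x\in\II_K$;
\item $\chi$ is unramified at the primes not dividing
  $2\prod_{q\in Q_1\cup Q_5\cup Q_7}q$;
\item $\chi(\bar x)=\chi(x)\,\delta_{-2}(\Nm x)$ for all $x\in\II_K$;
\item $\chi(t)=\varepsilon(t)\,\delta_{-2d}(t)$ for all $t\in\II_\Q$.
\end{enumerate}
Its conductor is $\id f=\id p_2^e\prod_{q\in Q_1\cup Q_5\cup Q_7}\id q$,
where $\id q$ is the prime over $q$, $\id p_2$ is a chosen prime over $2$,
and
\[
  e=\begin{cases}
    3&\text{if }d\equiv1\pmod 4,\\
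    5&\text{if }d\equiv3\pmod 4,\\
    4&\text{if }d\equiv2\pmod 8,\\
    3&\text{if }d\equiv6\pmod{16},\\
    0&\text{if }d\equiv14\pmod{16}.
  \end{cases}
\]
\end{thm}

In terms of characters of $\Gal_K$, (1) and (3) say that
$\chi^2=\varepsilon$ and that $\chi(\tau g\tau^{-1})=\chi(g)\delta_{-2}(g)$
for $\tau\notin\Gal_K$. Property (4) is an addition to the statement in
\cite{PV2}. It will determine the Nebentypus.

The proof needs two lemmas. Write $K_v=K\otimes\Q_v$ and
\[
  S_v=\{tx^2: t\in\Q_v^\times,\ x\in K_v^\times\},\qquad
  S=\{tx^2: t\in\II_\Q,\ x\in\II_K\}.
\]

\begin{lemma}\label{lem:psi}
The formula $\psi_v(tx^2)=\varepsilon_v(t\Nm x)\,(t,-2d)_v$ defines a
character of $S_v$.
\end{lemma}

\begin{proof}
The right side is multiplicative in $(t,x)$, so we must show that it equals
$1$ when $tx^2=1$. Since $x^2\in\Q_v$, either $x\in\Q_v$ or
$x\in\Q_v\sqrt d$. In the first case $t\Nm x=1$ and $t$ is a square. In the
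second $t\Nm x=-1$ and $t$ is $d$ times a square, so the value is
$\varepsilon_v(-1)(d,2)_v=1$ by \eqref{eq:sign}.
\end{proof}

The product of the $\psi_v$ is the character
$\psi(tx^2)=\varepsilon(t\Nm x)\delta_{-2d}(t)$ of $S$. It is trivial on
$\Q^\times K^{\times2}$, because $\varepsilon$ and $\delta_{-2d}$ are trivial
on $\Q^\times$. As $x/\bar x=x^2/\Nm x$ and $(\Nm x,d)_v=1$, we also have
\begin{equation}\label{eq:conj}
  \psi_v(x/\bar x)=(\Nm x,-2)_v.
\end{equation}
Let $U\subset\II_K$ be the group of id\`eles that are units at the finite
places and positive at the real places.

\begin{lemma}\label{lem:global}
$K^\times\cap SU=\Q^\times K^{\times2}$.
\end{lemma}

\begin{proof}
Let $z\in K^\times\cap SU$. Elements of $S$ have square norm, so $\Nm z$ is
positive and has even valuation at every prime. Hence $\Nm z=n^2$ with
$n\in\Q^\times$, and the characteristic equation of $z$ can be written
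\begin{equation}\label{eq:90}
  z\,(\Tr z+2n)=(z+n)^2.
\end{equation}
Choosing the sign of $n$ so that $\Tr z+2n\ne0$, we get
$z\in\Q^\times K^{\times2}$. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $W=\prod_vW_v$ be the group of elements of $U$ congruent to $1$ modulo
$\id f$. We check below that
\begin{equation}\label{eq:claim}
  \psi_v\text{ is trivial on }S_v\cap W_v\text{ for every }v.
\end{equation}
Granting this, suppose that $zw\in S$ with $z\in K^\times$ and $w\in W$.
Lemma~\ref{lem:global} gives $z\in\Q^\times K^{\times2}$, hence
$w\in S\cap W$ and $\psi(zw)=1$. So $\psi$ is a character of the image of
$S$ in the finite abelian group $\II_K/K^\times W$. Let $\chi$ be any
extension to the whole group. Properties (1) and (4) hold by the definition
of $\psi$, and (3) follows from \eqref{eq:conj}. The conductor divides
$\id f$, which gives (2).

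It remains to prove \eqref{eq:claim} and to see that the conductor is no
smaller than $\id f$. At infinity, $W_\infty$ consists of squares and
$\varepsilon_\infty$ is trivial.

\medskip
\noindent\textbf{Odd primes.} Let $q\nmid2d$ and let $z\in S_q$ be a unit,
with $\Nm z=n^2$. The numbers $\Tr z\pm2n$ differ by a unit, so one of them
is a unit. By \eqref{eq:90}, $z=tx^2$ with $t$ and $x$ units, hence
$\psi_q(z)=1$.

If $q$ is odd and divides $d$, every unit is $tx^2$ with $t\in\Z_q^\times$
and $x\equiv1\pmod{\id q}$. There $\psi_q$ takes the value
$\varepsilon_q(t)\left(\frac tq\right)$. This character is trivial if
$q\in Q_3$ and has conductor $\id q$ otherwise.

\medskip
\noindent\textbf{The prime $2$.} We have $\psi_2(5)=(5,-2d)_2$, which is
$-1$ for odd $d$ and $1$ for even $d$.
\begin{itemize}
\item If $d\equiv1\pmod 8$, then $W_2=(1+8\Z_2)\times\Z_2^\times$. An
  element of $W_2$ with square norm is the square of a unit, and
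  $\varepsilon_2$ is unramified. So \eqref{eq:claim} holds, and the exponent
  $3$ is exact because $\psi_2(5)=-1$.
\item If $d\equiv14\pmod{16}$, then $-2d$ is a square in $\Q_2$, and
  $\varepsilon_2$ is unramified since $(2,d)_2=(2,-2)_2=1$. If $tx^2$ is a
  unit then so is $t\Nm x$, hence $\psi_2(tx^2)=1$.
\item In the other cases $K_2$ is a field. By Hensel's lemma, each
  $z\equiv1\pmod{4\id p_2}$ is $x^2$ with $x\equiv1\pmod{2\id p_2}$. Then
  $\Nm x\equiv1\pmod 4$, so $\psi_2(z)=1$. For odd $d$ we have
  $\id p_2^e=4\id p_2$ and $\psi_2(5)=-1$, so we are done. For even $d$, the
  groups $(1+\id p_2^i)/(1+\id p_2^{i+1})$ have order $2$, and for $i=4,3,2$
  they are generated by
  \[
    5,\qquad\frac{1+\sqrt d}{1-\sqrt d},\qquad\frac{\sqrt d}{-\sqrt d}.
  \]
  These lie in $S_2$, and by \eqref{eq:conj} the values of $\psi_2$ on them
  are $1$, $(1-d,-2)_2$ and $(-d,-2)_2$. For $d\equiv2\pmod 8$ the list
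  begins $1,-1$, giving the exponent $4$. For $d\equiv6\pmod{16}$ it is
  $1,1,-1$, giving the exponent $3$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:cond}
For $d\equiv2,3\pmod 8$, the exponent printed in \cite[Theorem 2.1]{PV2} is
$3$ (our $d$ is called $d/4$ there). No character satisfying (1) and (3) has
that exponent. If $d\equiv2\pmod 8$, then (3) forces the component $\chi_2$
to be $-1$ at $(1+\sqrt d)/(1-\sqrt d)\in1+\id p_2^3$. If $d\equiv3\pmod 8$,
then $5=x\bar x$ for some $x\in K_2$. So
$\chi_2(5)=\varepsilon_2(5)(5,-2)_2=-1$, while $5\in1+\id p_2^4$. In all the
other cases the two statements give the same conductor.
\end{remark}

\begin{remark}
One can also prescribe $\chi$ on all local units, as \cite{PV2} does. If
$\theta$ is a finite order continuous character of $U$ that agrees with
$\psi$ on $S\cap U$, the two glue to a character of $SU$. It is trivial on
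$K^\times\cap SU$ by Lemma~\ref{lem:global}, so it extends to a Hecke
character satisfying (1), (3) and (4).
\end{remark}

\begin{remark}
Identity \eqref{eq:90} is the classical explicit form of Hilbert's Theorem
90. It also yields the description of $K(\sqrt\epsilon)$ used in
\cite[\S2]{PV2}, for a totally positive fundamental unit $\epsilon$. With
$t=\Tr\epsilon$, it gives $K(\sqrt\epsilon)=K(\sqrt{t+2})$, and $(t+2)(t-2)$
is $d$ times a square. So an odd prime $q$ divides $t+2$ to an odd power
exactly when $q\mid d$ and $\epsilon\equiv-1\pmod{\id q}$. If
$d\not\equiv3\pmod 4$ then $4\nmid t$, so either $t$ is odd or one of
$t\pm2$ is $4$ modulo $8$. In that case $v_2(t+2)$ is odd exactly when $d$
is even and $t\equiv-2\pmod 8$, that is, when $d$ is even and
$\epsilon\equiv-1\pmod{\id p_2^3}$.
\end{remark}

\section{The level and Nebentypus of the extension}\label{sec:level}

Let $\chi$ be as in Theorem~\ref{thm:char} and let $\rho'=\rho\otimes\chi$.
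Class field theory identifies the inclusion $\II_\Q\to\II_K$ with the
transfer, which sends an element $\sigma\notin\Gal_K$ to $\sigma^2$. So (4)
gives
\begin{equation}\label{eq:transfer}
  \chi(\sigma^2)=-\varepsilon(\sigma)\,\delta_{-2}(\sigma)
  \qquad\text{for }\sigma\in\Gal_\Q\setminus\Gal_K.
\end{equation}
The next lemma makes explicit, for our curve, the determinant formula in the
theory of Ribet and Quer \cite{Rib,Que}.

\begin{lemma}\label{lem:det}
The representation $\rho'$ extends to a representation $\tilde\rho$ of
$\Gal_\Q$ with determinant $\varepsilon\cyc$, where $\cyc$ is the cyclotomic
character.
\end{lemma}

\begin{proof}
Choose $\tau\in\Gal_\Q$ changing the signs of $\sqrt d$ and of
$s=\sqrt{-2}$. Both $\tau$ and the isogeny \eqref{eq:phi} map the Tate
module of $E$ to that of $\overline E$, so $T=\phi^{-1}\tau$ acts on the
space of $\rho$. For $g\in\Gal_K$ we have
$T\rho(g)T^{-1}=\delta_{-2}(g)\rho(\tau g\tau^{-1})$, and hence
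$T\rho'(g)T^{-1}=\rho'(\tau g\tau^{-1})$ by (3).

The endomorphism ${}^\tau\!\phi\circ\phi$ multiplies $dx/y$ by $-s^2=2$, so
it is multiplication by $2$. Therefore $\tau\phi={}^\tau\!\phi\,\tau=2T$ and
$2T^2=\rho(\tau^2)$. Since $\chi(\tau^2)=\varepsilon(\tau)$ by
\eqref{eq:transfer}, the operator
\[
  \tilde\rho(\tau)=\sqrt{2\varepsilon(\tau)}\;T
\]
has square $\rho'(\tau^2)$, and so defines an extension. The Weil pairing is
multiplied by $\cyc(\tau)$ under $\tau$ and by $2$ under $\phi$. Thus
$\det T=\cyc(\tau)/2$ and
$\det\tilde\rho(\tau)=\varepsilon(\tau)\cyc(\tau)$. On $\Gal_K$ the
determinant is $\chi^2\cyc=\varepsilon\cyc$.
\end{proof}

For the power of $2$ in the level we need a standard fact on twists. Let
$\nu$ denote the exponent of the Artin conductor of a local Galois
representation.

\begin{lemma}\label{lem:twist}
Let $r$ be a two-dimensional representation with finite image of inertia and
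let $\xi$ be a finite order character. If
$\nu(r)>2\max\{\nu(\xi),\nu(\det r)\}$, then $\nu(r\otimes\xi)=\nu(r)$.
\end{lemma}

\begin{proof}
Let $G^h$ be the last upper ramification group on which $r$ is non-trivial.
As $\nu(r)\le2(h+1)$, both $\xi$ and $\det r$ are trivial on $G^h$. A
non-trivial element of finite order in $\mathrm{SL}_2$ fixes no non-zero
vector. So neither $r$ nor $r\otimes\xi$ has $G^h$-invariants, and both have
conductor exponent $2(h+1)$.
\end{proof}

\begin{thm}\label{thm:level}
Let $d>1$ and let $(a,b,c)$ be a primitive solution of \eqref{eq:main}. If
$c$ is even, assume (as in \cite{PV1}) that $p\ge11$. For a suitable choice
of the signs of $a$ and $b$, the representation $\rho\otimes\chi$ extends to
the representation of a newform of weight $2$, Nebentypus $\varepsilon$ and
level
\[
  N=2^k\prod_{q\mid c,\ q\ne2}q\ \prod_{q\in Q_3}q
  \prod_{q\in Q_1\cup Q_5\cup Q_7}q^2,
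\]
where
\[
  k=\begin{cases}
    1&\text{if $c$ is even (and then $d\equiv1\bmod 8$)},\\
    9&\text{if $b$ is odd and $d$ is even},\\
    5&\text{if $b$ is odd and }d\equiv7\pmod 8,\\
    2\text{ or }4&\text{if $b$ is odd and }d\equiv3\pmod 8,\\
    8&\text{otherwise}.
  \end{cases}
\]
\end{thm}

\begin{proof}
Elliptic curves over real quadratic fields are modular \cite{FLS}, and a
cuspidal automorphic representation of $\mathrm{GL}_2$ over $K$ that is
isomorphic to its conjugate is a base change from $\Q$ \cite{Lan}. So some
extension of $\rho'$ comes from a newform of weight $2$. As $K$ is real,
$\rho'$ is absolutely irreducible, and its only extensions are $\tilde\rho$
and $\tilde\rho\otimes\delta_d$. By Lemma~\ref{lem:det} the Nebentypus is
$\varepsilon$. Away from $\ell$, the level of a newform is the conductor of
its $\ell$-adic representation \cite{Car}. We compute this conductor at each
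prime, taking $\ell$ different from that prime. The argument applies to both
extensions.

\medskip
\noindent\textbf{Odd primes.} If $q\nmid2d$, the exponent is that of $E$. If
$q\mid d$, then $E$ has good reduction at $\id q$ and $\chi$ is tame, so
$\tilde\rho$ is tame. Let $\sigma$ lift a generator of tame inertia at $q$.
By \eqref{eq:transfer}, $\tilde\rho(\sigma)^2$ is the scalar
$-\varepsilon(\sigma)=-\det\tilde\rho(\sigma)$. So the two eigenvalues of
$\tilde\rho(\sigma)$ are $\pm\sqrt{-\varepsilon(\sigma)}$. The exponent is
$1$ if $\varepsilon(\sigma)=-1$, that is if $q\in Q_3$, and $2$ otherwise.

\medskip
\noindent\textbf{The prime $2$, unramified in $K$.} From now on $v$ is the
normalized valuation at a prime of $K$ over $2$. If $c$ is even, then $a,b,d$
are odd and $d\equiv1\pmod 8$. At one of the primes over $2$ we have
$v(\bar\gamma)=1$ and $v(\gamma)\ge10$, so $v(j)=14-2v(\gamma)<0$ and $E$ is
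a quadratic twist of a Tate curve. By (1), $\chi^2$ is unramified there.
Hence a twist of $\rho'$ by one of $1,\delta_{-1},\delta_2,\delta_{-2}$ has
non-trivial unipotent inertia. The sign changes realize these four twists,
so we can arrange that $k=1$.

In the rest of the proof $c$ is odd, so $\gamma$ is a unit, $j$ is integral
and inertia has finite image. We use Tate's algorithm and its notation
\cite{Tat}. If $2$ is unramified, then $a_6=0$, $v(b_8)=2$ and
$v(\Delta)=9$. The type is III and $\nu(\rho)=8$. Since $\nu(\chi)\le3$,
Lemma~\ref{lem:twist} gives $k=8$.

\medskip
\noindent\textbf{The prime $2$, ramified in $K$.} As in \cite{PV1}, we use
the conductor formula for the representation induced by $\rho'$:
\[
  \nu(\tilde\rho)+\nu(\tilde\rho\otimes\delta_d)=\nu(\rho')+2\nu(\delta_d).
\]
Here $\nu(\delta_d)$ is $2$ for odd $d$ and $3$ for even $d$. Suppose that
$\nu(\rho')\ge2\nu(\delta_d)$. If the terms on the left were different, the
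larger would exceed $2\nu(\delta_d)\ge2\nu(\varepsilon)$, contradicting
Lemma~\ref{lem:twist}. Thus
\begin{equation}\label{eq:k}
  k=\tfrac12\nu(\rho')+\nu(\delta_d)
  \qquad\text{if }\nu(\rho')\ge2\nu(\delta_d).
\end{equation}

\smallskip
\noindent\emph{First case: $d$ or $b$ is even.} Then $a$ is odd. Take the
uniformizer $\pi=\sqrt d$ for even $d$ and $\pi=1+\sqrt d$ for odd $d$.
Write $E$ as $y^2=f(x)$. We have $v(\Delta)=18$ and Tate's cubic is
$X(X+1)^2$, so the type is $\mathrm I_m^*$ with $m\ge1$, and
$\nu(\rho)=14-m$. The algorithm translates $x$ and $y$ by elements $x_0$ and
$y_0$ with $v(x_0)=1$ and $v(y_0)\ge2$, giving
\[
  a_3=2y_0,\qquad a_4=f'(x_0)\equiv\pi^2+2\gamma\pmod 4,\qquad
  a_6=f(x_0)-y_0^2.
\]
As $v(a_3)\ge4$, we have $m\ne1,3$. If exactly one of $b,d$ is even, then
$a_4\equiv2\pi\pmod 4$, so $m=2$. If both are even, then $v(a_4)\ge4$ and we
reach the test for $m=4$, with $v(a_6)\ge7$. If $v(a_4)>4$ at that point,
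then $f(x_0)=x_0(a_4-2x_0^2-4ax_0)$ has valuation $5$, forcing
$v(a_6)\le5$. So $v(a_4)=4$ and $m=4$.

Thus $\nu(\rho)=10$ if $b$ and $d$ are even, and $\nu(\rho)=12$ otherwise.
In each case $\nu(\rho)>2\nu(\chi)$, so $\nu(\rho')=\nu(\rho)$. By
\eqref{eq:k}, $k=9$ for odd $b$ and $k=8$ for even $b$.

\smallskip
\noindent\emph{Second case: $d\equiv3\pmod 4$ and $b$ is odd.} Then $a$ is
even. Write $K_2=\Q_2(w)$, with $w^2=-1$ if $d\equiv7\pmod 8$ and $w^2=3$ if
$d\equiv3\pmod 8$. Choose the sign of $w$ so that $\gamma\equiv w\pmod 4$.
The uniformizer $\pi=1-w$ has norm $2$ or $-2$, respectively.

Let $\xi$ be the character of $K_2(\sqrt\pi)/K_2$, so that
$\xi(t)=(t,\Nm\pi)_2$ for $t\in\Q_2^\times$. We compare $\xi$ with $\chi_2$
on units. By \eqref{eq:90}, the group of units with square norm is generated
by the elements $t\in\Z_2^\times$, the squares $x^2$ of units, and
$\pi/\bar\pi$. Norms of units are $1$ modulo $4$, and
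\begin{gather*}
  \chi_2(t)=\varepsilon_2(t)(t,2)_2=\xi(t),\qquad
  \chi_2(x^2)=\varepsilon_2(\Nm x)=1,\\
  \chi_2(\pi/\bar\pi)=(\Nm\pi,-2)_2=(\Nm\pi,\Nm\pi)_2=\xi(\pi/\bar\pi).
\end{gather*}
This group is the kernel of $\delta_{-2}\circ\Nm$ on the units. So on
inertia $\chi$ equals $\xi$ or $\xi\delta_{-2}$. For one of the two signs of
$b$, therefore, $\rho'$ agrees on inertia with the representation of the
twisted curve
\[
  y^2=x^3+Ax^2+ux,\qquad A=4a/\pi\equiv0\pmod 4,\qquad u=2\gamma/\pi^2,
\]
for which $v(\Delta)=12$.
\begin{itemize}
\item If $w^2=-1$, then $\pi^2=-2w$ and $u\equiv-1\pmod 4$. After the
  substitution $(x,y)\mapsto(x+w,\,y+x+\pi)$,
  \[
    (a_1,a_2,a_3,a_4,a_6)\equiv(2,\,-1-w,\,2\pi,\,2\pi,\,0)\pmod 4.
  \]
  The cubic is $X^2(X+1)$. We have $v(a_3)=v(a_4)=3$, and this persists when
  $y$ is translated by a multiple of $\pi^2$. The type is $\mathrm I_2^*$,
  so $\nu(\rho')=6$ and $k=5$ by \eqref{eq:k}.
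\item If $w^2=3$, then $\pi^2=4-2w$ and $u\equiv3+2w\pmod 4$. After the
  substitution $(x,y)\mapsto(x+1,\,y+x+\pi)$,
  \[
    (a_1,a_2,a_3,a_4,a_6)\equiv(2,\,2,\,2\pi,\,0,\,0)\pmod 4.
  \]
  Translating $y$ by a multiple of $\pi^2$ keeps these congruences and makes
  $v(a_6)\ge5$. If $v(a_6)=5$, the type is $\mathrm{II}^*$, so
  $\nu(\rho')=4$ and $k=4$. Otherwise the equation is not minimal and the
  reduction is good. Then
  $\nu(\tilde\rho)+\nu(\tilde\rho\otimes\delta_d)=4$ and each term is at
  least $\nu(\varepsilon)=2$, so $k=2$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}\label{rem:level}
Theorem~\ref{thm:level} gives \cite[Theorem 3.2]{PV2} without the assumption
that a prime greater than $3$ ramifies in $K$, except that for
$d\equiv3\pmod 8$ the exponent $7$ listed there becomes $2$ or $4$. The
discrepancy matches the one in Remark~\ref{rem:cond}: a character of
conductor $\id p_2^5$ is ramified enough to lower the conductor of $E$. No
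choice of signs gives the exponent $7$, since by Lemma~\ref{lem:twist} all
four choices would then give it. The case does occur for every odd $p$: write
$16+3^p=db^2$ and take $(a,c)=(2,-3)$.
\end{remark}

\section{Examples}\label{sec:examples}

Table~\ref{table:examples} applies Theorems~\ref{thm:char}
and~\ref{thm:level} to $d=2$ and to the five values of $d$ in
\cite[Table 5.1]{PV2}. The last column gives $N$ with the odd primes
dividing $c$ removed, which is the level used after level lowering.

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|}
\hline
$d$ & $\varepsilon$ & Conductor of $\chi$ & Levels\\
\hline\hline
$2$ & trivial & $\id p_2^4$ & $2^8$, $2^9$\\
\hline
$6$ & $\delta_3$ & $\id p_2^3$ & $2^8\cdot3$, $2^9\cdot3$\\
\hline
$10$ & order $4$, conductor $20$ & $\id p_2^4\,\id q$, with $\id q\mid5$
  & $2^8\cdot5^2$, $2^9\cdot5^2$\\
\hline
$11$, $19$ & $\delta_d$ & $\id p_2^5$ & $2^2d$, $2^4d$, $2^8d$\\
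\hline
$129$ & $\delta_{129}$ & $\id p_2^3$ & $2\cdot129$, $2^8\cdot129$\\
\hline
\end{tabular}
\caption{\label{table:examples}}
\end{table}

\subsection{The cases $d=6$, $10$ and $129$}
The levels and characters are those of the spaces computed in \cite{PV2}.
The corrections therefore do not change the spaces behind Theorems 5.1, 5.2
and 5.5 of that article.

\subsection{The cases $d=11$ and $19$}
The proofs of \cite[Theorems 5.3 and 5.4]{PV2} examine the levels $2^7d$ and
$2^8d$. For solutions with $b$ odd, the elimination should instead be run at
the smaller levels $4d$ and $16d$. We have not carried out that computation.

\end{document}
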